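\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def \bC {\mathbb C}
\def \bN {\mathbb N}
\def \bR {\mathbb R}
\def \cD {\mathcal D}
\def \cR {\mathcal R}
\def \cS {\mathcal S}
\def \fg {\mathfrak g}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{Dom}

\begin{document}

\title[Spectral asymptotics on compact nilmanifolds]{Spectral asymptotics and zeta functions on compact nilmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fischer's theorem on the short-time asymptotics of Schwartz multipliers, and on the zeta function, of a positive Rockland operator on a compact graded nilmanifold. From the theory of Rockland operators we use only essential self-adjointness on the group and the Helffer--Nourrigat inequality. Hulanicki's theorem is proved along the way from Duhamel's formula, with no heat kernel estimates. A single Mellin identity then yields the continuation of the zeta function, its special values and the leading coefficient for every multiplier.
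\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a flat torus, the short-time expansion of the heat trace stops after its first term, and the spectral zeta function has a single pole. Bauer, Furutani and Iwasaki \cite{BFI} found the same behaviour for sub-Laplacians on nilmanifolds of step two, where the heat kernel is explicit. Dave and Haller \cite{DH} obtained heat expansions, in general with infinitely many terms, for Rockland operators on closed filtered manifolds. Fischer \cite{F} then showed that on a graded nilmanifold only one term survives, for every positive Rockland operator and every Schwartz multiplier. Our purpose is to give a simpler proof of her theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{F}}]\label{thm_main}
Let $G$ be a graded Lie group of homogeneous dimension $Q$, let $\Gamma$ be a discrete co-compact subgroup, and put $M=\Gamma\backslash G$. Let $\cR$ be a positive Rockland operator of degree $\nu$ on $G$, and $\cR_M$ the operator it induces on $M$. Both are identified with their self-adjoint extensions.
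\begin{description}
\item[(i) Short-time asymptotics]
For $\psi\in\cS(\bR)$, the convolution kernel $\kappa$ of $\psi(\cR)$ belongs to $\cS(G)$. For $t>0$, the operator $\psi(t\cR_M)$ is trace-class and has an integral kernel $K_t\in C^\infty(M\times M)$. As $t\to0$, uniformly in $\dot x\in M$,
\begin{equation}\label{eq_main}
K_t(\dot x,\dot x)=\kappa(0)\,t^{-Q/\nu}+O(t^\infty),
\qquad
\tr\psi(t\cR_M)=\vol(M)\,\kappa(0)\,t^{-Q/\nu}+O(t^\infty).
\end{equation}
If $p_1$ denotes the convolution kernel of $e^{-\cR}$, then
\begin{equation}\label{eq_kappa0}
\kappa(0)=c_0\int_0^\infty\psi(\lambda)\,\lambda^{Q/\nu}\,\frac{d\lambda}{\lambda},
\qquad\text{where}\quad c_0=\frac{p_1(0)}{\Gamma(Q/\nu)}
\end{equation}
depends only on $G$ and $\cR$.

\item[(ii) Spectral zeta function]
The eigenvalues of $\cR_M$, repeated according to multiplicity, form a sequence $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. The series $\zeta_{\cR_M}(s)=\sum_{j\ge1}\lambda_j^{-s}$ is holomorphic for $\Re s>Q/\nu$ and continues meromorphically to $\bC$. It has exactly one pole, a simple one at $Q/\nu$ with residue $c_0\vol(M)$, and
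$$
\zeta_{\cR_M}(0)=-1,\qquad \zeta_{\cR_M}(-k)=0\quad(k=1,2,\ldots).
$$
\end{description}
\end{theorem}

From \cite{F} we keep two ideas: periodising the dilated kernel, and splitting a Mellin integral at $t=1$. The other main ingredients of that proof are either removed or replaced by short direct arguments.

\begin{enumerate}
\item The assertion $\kappa\in\cS(G)$ is Hulanicki's theorem \cite{Hu}. It is quoted in \cite{F}, and its proof relies in turn on the heat kernel theorem of Folland and Stein \cite[Chapter 4.B]{FS}. We prove it in about a page, by iterating Duhamel's formula for $e^{i\tau\cR}$ with a dilated cut-off.
\item Formula \eqref{eq_kappa0} is obtained in \cite{F} by extending Christ's Plancherel formula \cite{Ch} to Rockland operators. The values of $\zeta_{\cR_M}$ are obtained there from the product of $M$ with a circle, Poisson summation and the Riemann zeta function. We read both off the identity \eqref{eq_mellin}. The Weyl law is not needed either.
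\item The null space of $\cR_M$ is found in \cite{F} with Geller's Liouville theorem \cite{Ge}. We let $t\to\infty$ in the scaling identity for the kernels.
\item Malcev bases, explicit fundamental domains, quasi-norms and periodic distributions are not used. A packing argument and the linearity of conjugation take their place.
\end{enumerate}

Apart from textbook analysis, the only result we quote is Theorem \ref{thm_HN}, which is also the starting point of \cite[Chapter 4.B]{FS} and \cite{Hu}. It concerns $L^2(G)$ only, and involves neither kernels nor $\Gamma$. A reader who prefers to quote Hulanicki's theorem, as \cite{F} does, may skip from the definitions in Section \ref{subsec_def} to \eqref{eq_algebra}.

We know of no other proof of the whole of Theorem \ref{thm_main}. The later semiclassical calculus of Fischer and Mikkelsen \cite{FM} covers non-invariant operators too, and quotes both Hulanicki's theorem and the periodisation results of \cite{F}. The devices we use are classical. Estimating a function of an operator through Fourier inversion goes back at least to Dixmier \cite{Di}, and underlies \cite{Hu}. It is combined with finite propagation speed in \cite{CGT} and with commutator estimates in \cite{JN}; Lemma \ref{lem_local} is a variant of these ideas. Diagonalising commuting convolution operators on a compact quotient is Selberg's method \cite{Se}, and general results on transferring a functional calculus to unitary representations may be found in \cite{Ma}. The passage from heat coefficients to values of the zeta function is standard \cite{MP}; for Rockland operators see \cite[Corollary 2]{DH}.

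Section \ref{sec_prelim} fixes notation. Section \ref{sec_R} describes the functional calculus on $G$ and on $M$. We prove \eqref{eq_main} in Section \ref{sec_asymp}, and Part (ii) together with \eqref{eq_kappa0} in Section \ref{sec_zeta}.

\medskip
\noindent\textbf{Convention:}
$O(t^\infty)$ means $O(t^N)$ for every $N$. Positive constants $c,C$ may change from line to line. Followed by an argument, the letter $\Gamma$ stands for Euler's function.

\section{Preliminaries on graded groups and periodisation}\label{sec_prelim}

\subsection{Graded groups}
The Lie group $G$ is connected and simply connected, of dimension $n\ge1$, and its Lie algebra is $\fg=\bigoplus_{\ell\ge1}\fg_\ell$ with $[\fg_\ell,\fg_{\ell'}]\subset\fg_{\ell+\ell'}$. Choose a basis $X_1,\ldots,X_n$ with $X_j\in\fg_{\upsilon_j}$ and $1\le\upsilon_1\le\cdots\le\upsilon_n$. We view the $X_j$ as left-invariant vector fields and write
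$$
X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n},\qquad [\alpha]=\sum_j\upsilon_j\alpha_j,\qquad Q=\sum_j\upsilon_j .
$$

Exponential coordinates identify $G$ with $\bR^n$, whose Euclidean norm is $|\cdot|$. The identity is $0$, the group law is polynomial, $x^{-1}=-x$, and conjugation by $x$ is the linear map $\mathrm{Ad}(x)$. We fix a Haar measure; it is a multiple of Lebesgue measure and is bi-invariant. Convolution is $f*g(x)=\int_G f(y)g(y^{-1}x)\,dy$. The dilations $D_rx=(r^{\upsilon_1}x_1,\ldots,r^{\upsilon_n}x_n)$ are automorphisms with Jacobian $r^Q$, and
\begin{equation}\label{eq_dil}
r|x|\le|D_rx|\le r^{\upsilon_n}|x|,\qquad r\ge1 .
\end{equation}

We set $\cD(G)=C_c^\infty(\bR^n)$ and $\cS(G)=\cS(\bR^n)$. The $X_j$ and the $\partial_j$ are linear combinations of one another with polynomial coefficients. Hence $h\in\cS(G)$ if and only if $(1+|x|)^NX^\alpha h\in L^2(G)$ for all $N$ and $\alpha$. For these facts see \cite[Chapter 1]{FS}.

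\subsection{Periodisation}
We write $\dot x=\Gamma x$, and regard functions on $M$ as left $\Gamma$-invariant functions on $G$. Left-invariant differential operators then act on $M$. The measure on $M$ is determined by
\begin{equation}\label{eq_unfold}
\int_Gf(x)\,dx=\int_M\sum_{\gamma\in\Gamma}f(\gamma x)\,d\dot x .
\end{equation}
Right translations act unitarily and strongly continuously on $L^2(G)$ and on $L^2(M)$.

\begin{lemma}\label{lem_per}
The sum $\sum_{\gamma\in\Gamma\setminus\{0\}}|\gamma|^{-N}$ is finite for large $N$. If $\kappa\in\cS(G)$, the operator $f\mapsto f*\kappa$ on $L^2(M)$ has the smooth integral kernel $\sum_{\gamma\in\Gamma}\kappa(y^{-1}\gamma x)$.
\end{lemma}

\begin{proof}
As the group law is polynomial, there is $d\ge1$ such that $1+|xzy|\le C(1+|z|)^d$ for all $z\in G$, with $C$ uniform for $x,y$ in a compact set. Let $V$ be a compact neighbourhood of $0$ whose translates $\gamma V$ are disjoint. Then
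$$
\sum_\gamma(1+|\gamma|)^{-d(n+1)}\le C\sum_\gamma\int_{\gamma V}(1+|z|)^{-n-1}dz<\infty .
$$
This gives the first claim, since $0$ is isolated in $\Gamma$. For $x,y$ in a compact set we also have $1+|\gamma|\le C(1+|y^{-1}\gamma x|)^d$. By the chain rule, each $(x,y)$-derivative of $\kappa(y^{-1}\gamma x)$ is therefore $O((1+|\gamma|)^{-N})$ for every $N$. So the series converges in $C^\infty$, and it is the integral kernel by \eqref{eq_unfold}.
\end{proof}

\section{Positive Rockland operators and their functional calculus}\label{sec_R}

\subsection{Definitions and the basic estimate}\label{subsec_def}
A left-invariant differential operator $\cR$ is a \emph{Rockland operator} of degree $\nu>0$ if $\cR(f\circ D_r)=r^\nu(\cR f)\circ D_r$ and if $\pi(\cR)$ is injective on smooth vectors for each non-trivial irreducible unitary representation $\pi$ of $G$. It is \emph{positive} if $(\cR f,f)\ge0$ for $f\in\cD(G)$. In that case it is formally self-adjoint, and its powers are again positive Rockland operators.

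\begin{theorem}\label{thm_HN}
Let $\cR$ be a positive Rockland operator on $G$.
\begin{enumerate}
\item[(a)] $\cR$, and hence each power $\cR^k$, is essentially self-adjoint on $\cD(G)\subset L^2(G)$.
\item[(b)] For each $\alpha$ there are $k\in\bN$ and $C$ such that
$$
\|X^\alpha f\|_{L^2}\le C\big(\|\cR^kf\|_{L^2}+\|f\|_{L^2}\big),\qquad f\in\cD(G).
$$
\end{enumerate}
\end{theorem}

Part (b) is the inequality of Helffer and Nourrigat \cite{HN}, applied to a suitable power of $\cR$. For both parts see \cite[Section 4.1]{FR} and \cite[Chapter 4.B]{FS}.

Let $H^\infty=\bigcap_k\dom(\cR^k)$, a Fr\'echet space for the norms $\|f\|_{(k)}=\|(1+\cR)^kf\|_{L^2}$. By (a), $\dom(\cR^k)$ consists of the $f\in L^2$ with $\cR^kf\in L^2$ in the sense of distributions, and $\cD(G)$ is dense in it for $\|\cdot\|_{(k)}$. So (b) extends to $\dom(\cR^k)$. It follows that
$$
H^\infty=\{f:\ X^\alpha f\in L^2(G)\ \text{for all }\alpha\},
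$$
and that the seminorms $\|X^\alpha f\|_{L^2}$ define the same topology. By the local Sobolev inequality, elements of $H^\infty$ are smooth and $f\mapsto f(0)$ is continuous. By density, we may integrate by parts in $H^\infty$.

\subsection{Spectral multipliers on the group}
Put $U_\tau=e^{i\tau\cR}$. By the spectral theorem, $U_\tau$ preserves each norm $\|\cdot\|_{(k)}$, and $\tau\mapsto U_\tau f$ is a smooth curve in $H^\infty$ when $f\in H^\infty$.

By a \emph{cut-off} we mean a smooth function $\chi:G\to[0,1]$ that vanishes near $0$ and equals $1$ for $|x|\ge1$. For each cut-off $\chi$ we choose another, $\tilde\chi$, equal to $1$ on the support of $\chi$. Let $\chi_r=\chi\circ D_{1/r}$ for $r\ge1$. Then $X^\beta\chi_r=r^{-[\beta]}(X^\beta\chi)\circ D_{1/r}$, which is uniformly $O(1/r)$ when $\beta\ne0$. By the Leibniz rule, for each $k$ there are $l$ and $C$ such that
\begin{equation}\label{eq_leibniz}
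\|\chi_rf\|_{(k)}+r\,\big\|[\cR,\chi_r]f\big\|_{(k)}\le C\|f\|_{(l)},\qquad f\in H^\infty,\ r\ge1 .
\end{equation}
The next lemma is our substitute for finite propagation speed.

\begin{lemma}\label{lem_local}
For every $N\in\bN_0$ and every cut-off $\chi$ there are $k$ and $C$ such that
$$
|(U_\tau\chi_rf)(0)|\le C\,(|\tau|/r)^N\,\|f\|_{(k)},\qquad f\in H^\infty,\ \tau\in\bR,\ r\ge1 .
$$
\end{lemma}

\begin{proof}
The case $N=0$ follows from the continuity of $f\mapsto f(0)$ and \eqref{eq_leibniz}. Suppose the claim holds for $N$ and all cut-offs. Differentiating $U_\sigma\chi_rU_{\tau-\sigma}f$ in $\sigma$ gives Duhamel's formula in $H^\infty$:
$$
U_\tau\chi_rf-\chi_rU_\tau f=i\int_0^\tau U_\sigma\,\tilde\chi_r\,[\cR,\chi_r]\,U_{\tau-\sigma}f\,d\sigma .
$$
The factor $\tilde\chi_r$ may be inserted because $\cR$ is a differential operator. Now evaluate at $0$, where $\chi_r$ vanishes. By the induction hypothesis for $\tilde\chi$ and by \eqref{eq_leibniz}, the integrand is bounded by
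$$
C(|\tau|/r)^N\big\|[\cR,\chi_r]U_{\tau-\sigma}f\big\|_{(k)}\le C(|\tau|/r)^N\,r^{-1}\|f\|_{(l)} .
$$
Integration in $\sigma$ contributes the remaining factor $|\tau|$.
\end{proof}

Each step of the induction loses derivatives. This costs nothing, because we apply the lemma only to bounded subsets of $H^\infty$. Below, $\lambda$ also denotes the identity function on $\bR$.

\begin{theorem}[Hulanicki]\label{thm_hula}
For each $\psi\in\cS(\bR)$ there is $\kappa_\psi\in\cS(G)$ such that $\psi(\cR)f=f*\kappa_\psi$ for all $f\in L^2(G)$.
\end{theorem}

\begin{proof}
The operator $\psi(\cR)$ maps $L^2(G)$ continuously into $H^\infty$. Hence there is $h=h_\psi\in L^2(G)$ with
$$
(\psi(\cR)f)(0)=(f,h),\qquad f\in L^2(G).
$$
For $f\in\cD(G)$ we have $(\cR^kf,h_\psi)=(f,h_{\lambda^k\psi})$, so $h\in H^\infty$. For $g\in H^\infty$, the integral $\psi(\cR)g=\frac1{2\pi}\int\widehat\psi(\tau)U_\tau g\,d\tau$ converges in each norm $\|\cdot\|_{(k)}$, so it can be evaluated at $0$. As $\widehat\psi$ decays rapidly, Lemma \ref{lem_local} shows that for every cut-off $\chi$ and every $N$ there are $k$ and $C$ with
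\begin{equation}\label{eq_weak}
|(\chi_rf,h)|\le Cr^{-N}\|f\|_{(k)},\qquad f\in H^\infty,\ r\ge1 .
\end{equation}

Fix $\chi$ and $\alpha$, and let $f_r=(X^\alpha)^*(\chi_rX^\alpha h)$. By \eqref{eq_leibniz}, the family $(f_r)_{r\ge1}$ is bounded in $H^\infty$. Moreover $f_r=\tilde\chi_rf_r$. Using \eqref{eq_dil}, and then \eqref{eq_weak} for $\tilde\chi$, we get for every $N$
$$
\int_{|x|\ge r^{\upsilon_n}}|X^\alpha h|^2\,dx\le(\chi_rX^\alpha h,X^\alpha h)=(\tilde\chi_rf_r,h)=O(r^{-N}).
$$
Thus $X^\alpha h$ is square-integrable against every polynomial weight, and $h\in\cS(G)$. Finally, $\psi(\cR)$ commutes with left translations, so
$$
(\psi(\cR)f)(x)=\int_Gf(xy)\overline{h(y)}\,dy=f*\kappa_\psi(x),\qquad\text{where }\kappa_\psi(y)=\overline{h(y^{-1})}.
$$
\end{proof}

Write $\psi_t=\psi(t\,\cdot)$. A convolution kernel is determined by its operator, so the spectral theorem and the homogeneity of $\cR$ give
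\begin{gather}
\kappa_{\psi\eta}=\kappa_\psi*\kappa_\eta,\qquad
\kappa_{\bar\psi}(x)=\overline{\kappa_\psi(x^{-1})},\qquad
\kappa_{\lambda\psi}=\cR\kappa_\psi,\label{eq_algebra}\\
\kappa_{\psi_t}=t^{-Q/\nu}\,\kappa_\psi\circ D_{t^{-1/\nu}},\qquad t>0.\label{eq_scale}
\end{gather}

\subsection{Spectral multipliers on the nilmanifold}
Define $T_\psi f=f*\kappa_\psi$ for $f\in L^2(M)$. By Lemma \ref{lem_per}, $T_\psi$ has a smooth kernel, so it is compact and its range lies in $C^\infty(M)$. By \eqref{eq_algebra},
$$
T_{\psi\eta}=T_\psi T_\eta,\qquad T_{\bar\psi}=T_\psi^*,\qquad T_{\lambda\psi}=\cR_MT_\psi .
$$
By \eqref{eq_scale} and the strong continuity of right translations, as $t\to0$,
$$
f*\kappa_{\psi_t}=\int_G\kappa_\psi(y)\,f(\,\cdot\;D_{t^{1/\nu}}y^{-1})\,dy\longrightarrow\Big(\int_G\kappa_\psi\Big)f,
$$
both in $L^2(G)$ and in $L^2(M)$. In $L^2(G)$ the limit is $\psi(0)f$, by the spectral theorem. Hence $\int\kappa_\psi=\psi(0)$, and $T_{\psi_t}\to\psi(0)\,\mathrm I$ strongly on $L^2(M)$.

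\begin{proposition}\label{prop_M}
The operator $\cR_M$ is essentially self-adjoint on $C^\infty(M)$, and $\psi(\cR_M)=T_\psi$ for all $\psi\in\cS(\bR)$. There is an orthonormal basis of $L^2(M)$ made of eigenfunctions of $\cR_M$, with eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$.
\end{proposition}

\begin{proof}
The $T_\psi$ with $\psi$ real are commuting compact self-adjoint operators. So $L^2(M)$ has an orthonormal basis of common eigenvectors of all the $T_\psi$. Let $\phi$ be one of them. By the strong limit above, $T_\eta\phi\ne0$ for some real $\eta$. After multiplying $\eta$ by a constant we have $T_\eta\phi=\phi$. Then $\phi$ is smooth, and
$$
\cR_M\phi=T_{\lambda\eta}\phi=\mu\phi\quad\text{for some }\mu\in\bR .
$$
Thus the symmetric operator $\cR_M$ has an orthonormal basis of eigenvectors in $C^\infty(M)$, so it is essentially self-adjoint.

Given $\psi$, the Schwartz function $(\psi-\psi(\mu))\eta$ vanishes at $\mu$. It therefore equals $(\lambda-\mu)\omega$ for some $\omega\in\cS(\bR)$. Since $T_\omega\phi$ is a multiple of $\phi$,
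$$
T_\psi\phi-\psi(\mu)\phi=(\cR_M-\mu)T_\omega\phi=0 .
$$
This proves $T_\psi=\psi(\cR_M)$. There are no negative eigenvalues, since $\kappa_\psi=0$ when $\psi$ vanishes on $[0,\infty)$. The eigenvalues, counted with multiplicity, tend to infinity because every $T_\psi$ is compact.

As $\cR$ is homogeneous of positive degree, it annihilates constants. Conversely, suppose $\mu=0$, and take $\psi$ with $\psi(0)=1$. Then $\phi=\phi*\kappa_{\psi_t}$ for all $t>0$, and \eqref{eq_scale} gives
$$
\|X_j\phi\|_{L^\infty}\le\|\phi\|_{L^\infty}\|X_j\kappa_{\psi_t}\|_{L^1(G)}
=t^{-\upsilon_j/\nu}\,\|\phi\|_{L^\infty}\|X_j\kappa_\psi\|_{L^1(G)},\qquad j=1,\ldots,n.
$$
Letting $t\to\infty$ shows that $\phi$ is constant. So the eigenvalue $0$ is simple.
\end{proof}

\section{Asymptotics}\label{sec_asymp}

\begin{proof}[Proof of Theorem \ref{thm_main} (i), except for \eqref{eq_kappa0}]
The kernel $\kappa=\kappa_\psi$ is Schwartz by Theorem \ref{thm_hula}. By Proposition \ref{prop_M}, Lemma \ref{lem_per} and \eqref{eq_scale}, the operator $\psi(t\cR_M)$ has the smooth kernel
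$$
K_t(\dot x,\dot y)=t^{-Q/\nu}\sum_{\gamma\in\Gamma}\kappa\big(D_{t^{-1/\nu}}(y^{-1}\gamma x)\big).
$$
Like any operator with a smooth kernel on a closed manifold, it is trace-class, with trace $\int_MK_t(\dot x,\dot x)\,d\dot x$; see \cite[Chapter 8]{Roe}.

Let $F\subset G$ be a compact set that projects onto $M$. Conjugation by $x$ is linear, invertible and continuous in $x$, so $|x^{-1}\gamma x|\ge c|\gamma|$ for $x\in F$. For $t\le1$, \eqref{eq_dil} then gives $|D_{t^{-1/\nu}}(x^{-1}\gamma x)|\ge c\,t^{-1/\nu}|\gamma|$. As $|\kappa(z)|\le C_N|z|^{-N}$, separating the term $\gamma=0$ leaves
$$
\big|K_t(\dot x,\dot x)-\kappa(0)\,t^{-Q/\nu}\big|\le C_N\,t^{(N-Q)/\nu}\sum_{\gamma\ne0}|\gamma|^{-N}.
$$
The sum is finite for all large $N$ by Lemma \ref{lem_per}. This is the first formula in \eqref{eq_main}, and the second follows by integration over $M$.
\end{proof}

\section{The zeta function and the leading coefficient}\label{sec_zeta}

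Put $a=Q/\nu$ and $\zeta=\zeta_{\cR_M}$. Fix a Schwartz function equal to $e^{-\lambda}$ on $[0,\infty)$, and call it the \emph{heat multiplier}. Its kernel is $p_1$.

\begin{proposition}\label{prop_mellin}
The series $\zeta(s)$ converges absolutely and is holomorphic for $\Re s>a$. For each $\psi\in\cS(\bR)$ there is an entire function $E_\psi$ such that, in this half-plane,
\begin{equation}\label{eq_mellin}
\zeta(s)\int_0^\infty\psi(\lambda)\lambda^{s-1}d\lambda=\frac{\vol(M)\,\kappa_\psi(0)}{s-a}-\frac{\psi(0)}{s}+E_\psi(s).
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq_main} to the heat multiplier with $t=1/\lambda_j$. For large $j$ this gives
$$
j/e\le\tr e^{-\cR_M/\lambda_j}\le C\lambda_j^{a},
$$
and the first claim follows. Next let
$$
\theta(t)=\sum_{j\ge1}\psi(t\lambda_j)=\tr\psi(t\cR_M)-\psi(0).
$$
For $\Re s>a$, Fubini's theorem shows that $\int_0^\infty\theta(t)t^{s-1}dt$ is the left side of \eqref{eq_mellin}. Splitting this integral at $t=1$ gives the right side, with
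$$
E_\psi(s)=\int_0^1\big(\tr\psi(t\cR_M)-\vol(M)\kappa_\psi(0)t^{-a}\big)t^{s-1}dt+\int_1^\infty\theta(t)t^{s-1}dt .
$$
The first integral is entire by \eqref{eq_main}. So is the second, because $|\theta(t)|\le C_N\zeta(N)t^{-N}$ for every $N>a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (ii) and of \eqref{eq_kappa0}]
For the heat multiplier, \eqref{eq_mellin} reads
$$
\zeta(s)=\frac1{\Gamma(s)}\left(\frac{\vol(M)\,p_1(0)}{s-a}+E(s)\right)-\frac1{\Gamma(s+1)},
$$
with $E$ entire. The function $1/\Gamma$ is entire and vanishes at $0,-1,-2,\ldots$. Hence $\zeta$ extends holomorphically to $\bC\setminus\{a\}$, with $\zeta(0)=-1$ and $\zeta(-k)=0$ for $k=1,2,\ldots$, and
$$
\lim_{s\to a}(s-a)\zeta(s)=\frac{\vol(M)\,p_1(0)}{\Gamma(a)}=c_0\vol(M).
$$
This limit is not zero, for otherwise \eqref{eq_main} would give $1\le\tr e^{-t\cR_M}=O(t^\infty)$. So $a$ is a simple pole, and Part (ii) is proved.

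Finally, let $\psi$ be arbitrary. Multiply \eqref{eq_mellin} by $s-a$ and let $s$ decrease to $a$:
$$
c_0\vol(M)\int_0^\infty\psi(\lambda)\lambda^{a-1}d\lambda=\vol(M)\,\kappa_\psi(0).
$$
This is \eqref{eq_kappa0}.
\end{proof}

\end{document}
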